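# Study of the Allowed Range of Anomalous Electroweak Gauge Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Vector boson scattering and triboson production are interpreted in terms of 34 dimension-8 operators. Dispersion relations give necessary conditions on their coefficients, and these have been worked out fully for the 22 CP-even operators. We extend them to all 34, together with the CP-even and CP-odd $W^3$ operators, and find new CP-violating bounds that no elastic process implies. We then prove that the conditions are also sufficient. Every interior point of the resulting region is the low-energy limit of a rational, crossing-symmetric four-point amplitude that has positive partial waves and grows at most linearly in the Regge limit. Hence no argument based on these principles, at any momentum transfer, can shrink the closure of the region.

## 1 Introduction

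Heavy new physics can first appear as anomalous quartic gauge couplings (aQGCs). The Snowmass electroweak report [1] estimated the collider reach for these couplings. It treated their coefficients as free, and interpreted two of them through five types of resonance with spin at most 2. The complete basis is now known to contain 22 CP-even and 12 CP-odd operators [2].

The coefficients are not free. Analyticity and unitarity imply positivity bounds [3], which were applied to aQGCs in Refs. [4,5]. The convex-cone method [6–8] strengthened them. Chang, Chen and Zhou [9] constructed the forward-limit cone of the 22 CP-even operators, and Chang, Wan and Zhou [10] described it by small positive semidefinite matrices. For the CP-odd operators, Éboli, Lozano-Onrubia and Rosende Herrero [11] derived necessary elastic bounds, sector by sector, leaving the full cone open.

A second question remains even in the CP-even case: does a point of the forward cone belong to any consistent amplitude? Non-forward scattering was expected to give no further bounds at this order [7]. However, parts of the cone require states of spin at least 2, whose exchange grows too fast at high energy. Numerical bootstrap studies, which keep finitely many crossing conditions [12], do not settle the question, since infinitely heavy states satisfy those conditions trivially. We will see that some boundary points belong to no amplitude.

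Here we answer both questions. Section 2 fixes the assumptions and states the main result. Section 3 derives the allowed region, and Section 4 constructs the amplitudes.

## 2 Theory of anomalous gauge boson interactions

### 2.1 Dimension-eight operators

We work in the unbroken phase, at tree level in the light fields, with metric $(+,-,-,-)$ and $\tau^I=\sigma^I/2$. Define

$$(FG)=F_{\mu\nu}G^{\mu\nu},\qquad [\Gamma]=D^\mu H^\dagger\Gamma D_\mu H,\qquad [\Gamma;F,G]=(D^\mu H^\dagger\Gamma D^\nu H)F_{\mu\rho}G_\nu{}^{\rho}.$$

The trace of four field strengths is

$$(F_1F_2F_3F_4)=\tfrac14\big[(F_1F_2)(F_3F_4)+(F_1F_4)(F_2F_3)+(F_1\tilde F_3)(F_2\tilde F_4)\big].$$

Table 1 lists the basis of Ref. [2].

| Coeff. | Operator | Coeff. | Operator |
|---|---|---|---|
| $S_0$ | $(D_\mu H^\dagger D_\nu H)(D^\mu H^\dagger D^\nu H)$ | $\tilde M_6$ | $i\epsilon^{IJK}([\tau^I;W^J,\tilde W^K]+[\tau^I;\tilde W^J,W^K])$ |
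| $S_1$ | $[1]^2$ | $T_0$ | $\frac14(W^IW^I)^2$ |
| $S_2$ | $(D_\mu H^\dagger D_\nu H)(D^\nu H^\dagger D^\mu H)$ | $T_1$ | $\frac14(W^IW^J)^2$ |
| $M_0$ | $\frac12[1]\,(W^IW^I)$ | $T_2$ | $\frac14(W^IW^IW^JW^J)$ |
| $M_1$ | $-\frac12[1;W^I,W^I]$ | $T_3$ | $\frac14(W^IW^JW^IW^J)$ |
| $M_2$ | $[1]\,(BB)$ | $T_4$ | $\frac12(W^IBW^IB)$ |
| $M_3$ | $-[1;B,B]$ | $T_5$ | $\frac12(BB)(W^IW^I)$ |
| $M_4$ | $[\tau^I]\,(BW^I)$ | $T_6$ | $\frac12(BW^I)^2$ |
| $M_5$ | $[\tau^I;B,W^I]+[\tau^I;W^I,B]$ | $T_7$ | $\frac12(W^IW^IBB)$ |
| $M_7$ | $[\tau^I\tau^J;W^J,W^I]$ | $T_8$ | $(BB)^2$ |
| $M_8$ | $i[\tau^I;B,\tilde W^I]-i[\tau^I;\tilde W^I,B]$ | $T_9$ | $(BBBB)$ |
| $M_9$ | $\epsilon^{IJK}([\tau^I;W^J,\tilde W^K]-[\tau^I;\tilde W^J,W^K])$ | $\tilde T_1$ | $(BB)(B\tilde B)$ |
| $\tilde M_1$ | $[1]\,(B\tilde B)$ | $\tilde T_2$ | $(B\tilde B)(W^IW^I)$ |
| $\tilde M_2$ | $[\tau^I]\,(B\tilde W^I)$ | $\tilde T_3$ | $(BB)(W^I\tilde W^I)$ |
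| $\tilde M_3$ | $i[\tau^I;B,W^I]-i[\tau^I;W^I,B]$ | $\tilde T_4$ | $(BW^I)(B\tilde W^I)$ |
| $\tilde M_4$ | $[\tau^I;B,\tilde W^I]+[\tau^I;\tilde W^I,B]$ | $\tilde T_5$ | $(W^IW^I)(W^J\tilde W^J)$ |
| $\tilde M_5$ | $[1]\,(W^I\tilde W^I)$ | $\tilde T_6$ | $(W^IW^J)(W^I\tilde W^J)$ |

**Table 1.** The aQGC operators. The coefficients include $1/\Lambda^4$, and a tilde on a coefficient marks a CP-odd operator.

Take null vectors $\ell,\ell'$ along the two beams, with $\ell\cdot\ell'=1$, and set

$$F^A=\ell\wedge e^A+\ell'\wedge e'^A,\qquad DH=\ell x+\ell' y .$$

Here $e^A,e'^A$ are real transverse vectors, $x,y$ are doublets, and $A=0$ denotes $B$. Put $U=e_1+ie_2$ and $V=e'_1-ie'_2$, with $U=(U_0,\mathbf U)$ and $V=(V_0,\mathbf V)$. The two beam states are the real 12-component vectors $\xi=(U,x)$ and $\xi'=(V,y)$.

Let $Q(\xi,\xi')$ be the dimension-8 Lagrangian evaluated on this background. The forward elastic amplitude is $4(s/2)^2Q=s^2Q$, where 4 counts the contractions. Direct substitution gives

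$$
\begin{aligned}
(F^AF^B)&=-2\,\mathrm{Re}(U_AV_B+U_BV_A),\qquad [\Gamma]=2\,\mathrm{Re}\,x^\dagger\Gamma y,\\
-[\Gamma;F^A,F^B]&=y^\dagger\Gamma y\,\mathrm{Re}(U_A\bar U_B)+x^\dagger\Gamma x\,\mathrm{Re}(V_A\bar V_B)\\
&\quad+y^\dagger\Gamma x\,\mathrm{Re}(U_AV_B)+x^\dagger\Gamma y\,\mathrm{Re}(V_AU_B).
\end{aligned}
$$

Dualizing a field strength multiplies its $U$ and $V$ by $i$. The opposite sign of the Levi-Civita tensor amounts to $U,V\to\bar U,\bar V$ and gives the same allowed region.

Write $\mathbf w_\pm=U_0\mathbf V\pm V_0\mathbf U$, $x^\dagger y=r+ij$ and $x^\dagger\boldsymbol\sigma y=\mathbf r+i\mathbf j$. Then

$$
\begin{aligned}
Q={}&a_1|U_0V_0|^2+a_2|\mathbf U\!\cdot\!\mathbf V|^2+2\mathrm{Re}(a_3\bar U_0\bar V_0\,\mathbf U\!\cdot\!\mathbf V)+a_4|\mathbf w_+|^2+a_5\big(|\mathbf U|^2|\mathbf V|^2+|\mathbf U\!\cdot\!\bar{\mathbf V}|^2\big)\\
&+\mathrm{Re}\big[b_1U_0^2V_0^2+b_2(\mathbf U\!\cdot\!\mathbf V)^2+b_3\mathbf U^2\mathbf V^2+2b_4U_0V_0\,\mathbf U\!\cdot\!\mathbf V+b_5(U_0^2\mathbf V^2+V_0^2\mathbf U^2)\big]\\
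&+\mathrm{Re}\big[k_1U_0V_0\,r+k_2\mathbf U\!\cdot\!\mathbf V\,r+k_3\mathbf w_+\!\cdot\mathbf r+k_4\mathbf w_-\!\cdot\mathbf j+k_5(\mathbf U\times\mathbf V)\cdot\mathbf j\big]\\
&+\Big\{(l_1|U_0|^2+l_2|\mathbf U|^2)|y|^2+\big[\mathrm{Re}(l_3\bar U_0\mathbf U)+il_4\bar{\mathbf U}\times\mathbf U\big]\cdot y^\dagger\boldsymbol\sigma y+(\xi\leftrightarrow\xi')\Big\}\\
&+c_1r^2+c_2j^2+c_3|x^T\epsilon y|^2,
\end{aligned}\tag{1}
$$

where $\mathbf U^2=\mathbf U\cdot\mathbf U$. The 34 real parameters are

$$
\begin{aligned}
a_1&=8T_8+6T_9, & b_1&=8T_8+2T_9+8i\tilde T_1,\\
a_2&=2T_0+\tfrac12(T_2+T_3), & b_2&=2T_0+T_1+\tfrac12T_2+8i\tilde T_5+4i\tilde T_6,\\
2a_3&=T_4+4T_5+T_7+8i(\tilde T_3-\tilde T_2), & b_3&=T_1+\tfrac12T_3+4i\tilde T_6,\\
a_4&=T_6+\tfrac12(T_4+T_7), & 2b_4&=4T_5+2T_6+T_7+8i(\tilde T_2+\tilde T_3)+4i\tilde T_4,\\
a_5&=T_1+\tfrac12(T_2+T_3), & b_5&=\tfrac12T_4+T_6+2i\tilde T_4,\\
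l_1&=M_3, & k_1&=2M_3-8M_2-8i\tilde M_1,\\
l_2&=\tfrac12M_1-\tfrac14M_7, & k_2&=M_1-4M_0-\tfrac12M_7-8i\tilde M_5,\\
l_3&=-M_5-i\tilde M_4, & k_3&=-2M_4-M_5-2i\tilde M_2-i\tilde M_4,\\
l_4&=-M_9, & k_4&=-\tilde M_3-iM_8,\qquad k_5=\tfrac12M_7-2i\tilde M_6,\\
c_1&=4(S_0+S_1+S_2), & c_2&=4S_0,\qquad c_3=2(S_0+S_2).
\end{aligned}\tag{2}
$$

### 2.2 Dimension-six triple gauge couplings

We also include

$$\epsilon^{IJK}\big(\mathrm{Re}\lambda\;W^I+\mathrm{Im}\lambda\;\tilde W^I\big)_\mu{}^\nu\,W^J_\nu{}^\rho\, W^K_\rho{}^\mu .$$

In the notation of Ref. [1], $\lambda=g^3(c_{WWW}+ic_{\tilde WWW})/4\Lambda^2$. In a non-redundant basis, these are the only dimension-6 operators whose double insertion enters our amplitudes.

In the center-of-mass frame the exchanged $W$ has only an electric field $\mathbf E$. It couples to a source $\mathbf G$ along the beam, with component $3s\,\mathrm{Re}(\lambda\,\mathbf U\times\mathbf V)$. Eliminating $\mathbf E$ from $\frac12\mathbf E^2+\mathbf E\cdot\mathbf G$ gives the $s$-channel amplitude

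$$-9s(t-u)\,\mathrm{Re}(\lambda\mathbf U_1\times\mathbf U_2)\cdot\mathrm{Re}(\lambda\mathbf U_3\times\mathbf U_4).$$

After adding the crossed channels, the forward $s^2$ coefficient is

$$\widehat Q=Q-2\big[\mathrm{Re}(3\lambda\,\mathbf U\times\mathbf V)\big]^2. \tag{3}$$

### 2.3 Consistency conditions and main result

Let $\mathcal M(\xi_1,\dots,\xi_4;s,t,u)$ be the all-incoming amplitude, with $s,t,u=(p_1+p_{2,3,4})^2$. We take the two linear polarizations to have field strengths $p\wedge\hat n$ and its dual, where $\hat n$ is normal to the scattering plane. These are linear in $p$, so crossing is a plain permutation of labels. Terms linear in $U_i$ and $\bar U_i$ are the two helicity components.

Terms of order $s^0$ and $s^1$ come from the Standard Model and from single dimension-6 insertions. They grow at most linearly at fixed $t$, and we remove them. We call the remainder *admissible* if it satisfies three conditions.

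- **(C1)** It is invariant under permutations and under $SU(2)_L\times U(1)_Y$. Near $s=t=0$ it is analytic and equals the order-$s^2$ tree amplitude up to cubic terms. Apart from the $W$ exchange of Sec. 2.2, it has the kinematic zeros of a local amplitude: $s^2$ for $(++--)$, $s$ for $(++00)$, $tu$ for $(+-00)$ and $stu$ for $(+++-)$.
- **(C2)** For small fixed $t\le0$ it is real-analytic in $s$, except for real singularities at $s\ge m^2$ and $u\ge m^2$ with some $m>0$. It is $o(s^2)$ at infinity.
- **(C3)** Each partial wave of its absorptive part is a positive semidefinite matrix on two-particle states.

Let $Q_0=|U|^2|V|^2+|V^\dagger U|^2$. This is Eq. (1) with $a_1=2$, $a_4=a_5=1$ and all other parameters zero.

> **Main result.**
> (i) If the couplings have an admissible amplitude, then $\widehat Q$ is a sum of squares of real bilinear forms in $\xi,\xi'$. This holds exactly when Eqs. (5) and (6) below can be solved.
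> (ii) If $\widehat Q$ is such a sum of squares, then for every $\varepsilon>0$ the couplings $(Q+\varepsilon Q_0,\lambda)$ have an admissible amplitude. It can be chosen rational in $s,t$, and $O(s)$ at every fixed $t$ away from its poles.

Applying (ii) to $Q-\varepsilon Q_0$ shows that every interior point is realized. The closure of the admissible set is therefore exactly the region in (i).

## 3 Resonances and the allowed region

### 3.1 All 34 couplings

The first step is the standard forward argument [6,8]. At $t=0$ the elastic amplitude is even in $s$, so (C2) gives

$$\widehat Q(\xi,\xi')=\frac2\pi\int_{m^2}^\infty\frac{d\mu}{\mu^3}\,\mathrm{Im}\,\mathcal M(\xi,\xi',\xi,\xi';\mu,0).$$

By (C3), the right-hand side is a positive semidefinite form in the real tensor $\xi\otimes\xi'$. It is therefore a finite sum of squares.

The form $\widehat Q$ is invariant under the gauge group, under $\xi\leftrightarrow\xi'$, and under rotations $(U,V)\to(e^{i\phi}U,e^{-i\phi}V)$ about the beam. Averaging the squares over these symmetries separates them by angular momentum along the beam:

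$$\widehat Q=\sum e^2+\sum o^2+\sum|\psi|^2+\sum|V^\dagger hU|^2. \tag{4}$$

The four types are as follows.

- The real forms $e$ and $o$ have $J_z=0$, and are even and odd under $\xi\leftrightarrow\xi'$.
- The forms $\psi$ have $J_z=1$ and go into $\bar\psi$ under the exchange.
- The matrices $h$ are Hermitian, and their terms have $J_z=2$.

For $J_z=1,2$ we used that any form of given $J_z$ equals $\psi+i\psi'$, with $\psi$ and $\psi'$ each conjugated by the exchange. The cross terms then cancel in the average.

The Gram matrix of each type is gauge invariant. By Schur's lemma it splits into the multiplets of Table 2.

| Family | Lowest spin, isospin | Contribution to $\widehat Q$ |
|---|---|---|
| 1 | $0,\ 0$ | $2(\mathrm{Re}[\alpha U_0V_0+\beta\,\mathbf U\cdot\mathbf V]+\gamma r)^2$ |
| 2 | $0,\ 1$ | $2(\mathrm{Re}[\alpha\mathbf w_+]+\gamma\mathbf r)^2$ |
| 3 | $0,\ 2$ | $4(\mathrm{Re}[\beta\{\mathbf U\mathbf V\}])^2$ |
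| 4 | $1,\ 1$ | $2(\mathrm{Re}[\alpha\mathbf w_-+\beta\,\mathbf U\times\mathbf V]+\gamma\mathbf j)^2$ |
| 5 | $1,\ \frac12$ | $\lVert(\alpha U_0+\beta\,\mathbf U\cdot\boldsymbol\sigma)y+(\bar\gamma\bar V_0+\bar\delta\,\bar{\mathbf V}\cdot\boldsymbol\sigma)x\rVert^2+(\xi\leftrightarrow\xi')$ |
| 6 | $1,\ \frac32$ | $3\lVert\boldsymbol\Psi\rVert^2-\lVert\boldsymbol\sigma\cdot\boldsymbol\Psi\rVert^2+(\xi\leftrightarrow\xi')$, with $\boldsymbol\Psi=\alpha\mathbf Uy+\bar\beta\bar{\mathbf V}x$ |
| 7 | $2,\ 0$ | $\lVert\alpha U_0\bar V_0+\beta\,\mathbf U\cdot\bar{\mathbf V}\rVert^2$ |
| 8 | $2,\ 1$ | $\lVert\alpha\bar V_0\mathbf U-\bar\alpha U_0\bar{\mathbf V}+\beta\,\mathbf U\times\bar{\mathbf V}\rVert^2$ |
| 9 | $2,\ 2$ | $2\beta^2\lVert\{\mathbf U\bar{\mathbf V}\}\rVert^2$ |

**Table 2.** Multiplets that couple to gauge bosons. Braces denote the traceless symmetric product. The couplings $\gamma_{1,2,4}$, $\alpha_7$ and $\beta_{7,8,9}$ are real, and the others are complex.

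Three further multiplets couple only to the Higgs doublet. They give $j^2$, $|x^T\epsilon y|^2$ and $2r^2+2j^2+|x^T\epsilon y|^2$.

We expand the squares using

$$\mathbf r^2-r^2=\mathbf j^2-j^2=|x^T\epsilon y|^2,\qquad \sigma^I\sigma^J=\delta^{IJ}+i\epsilon^{IJK}\sigma^K,$$

and compare with Eq. (1). Let $\langle\cdot\rangle$ denote the sum over the members of each family. By Eq. (3), the sum over family 4 must contain the term $(\alpha_4,\beta_4,\gamma_4)=(0,3\lambda,0)$. We obtain

$$
\begin{aligned}
a_1&=\langle|\alpha_1|^2+\alpha_7^2\rangle, & b_1&=\langle\alpha_1^2\rangle,\\
a_2&=\langle|\beta_1|^2-\tfrac23|\beta_3|^2-\beta_8^2+\beta_9^2\rangle, & b_2&=\langle\beta_1^2+\tfrac13\beta_3^2-\beta_4^2\rangle,\\
a_3&=\langle\bar\alpha_1\beta_1-\alpha_8^2\rangle, & b_3&=\langle\beta_3^2+\beta_4^2\rangle,\\
a_4&=\langle|\alpha_2|^2+|\alpha_4|^2+|\alpha_8|^2\rangle, & b_4&=\langle\alpha_1\beta_1+\alpha_2^2-\alpha_4^2\rangle,\\
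a_5&=\langle|\beta_3|^2+|\beta_4|^2+\beta_8^2+\beta_9^2\rangle, & b_5&=\langle\alpha_2^2+\alpha_4^2\rangle,\\
l_1&=\langle|\alpha_5|^2+|\gamma_5|^2\rangle, & k_1&=4\langle\gamma_1\alpha_1+\alpha_5\gamma_5\rangle,\\
l_2&=\langle|\beta_5|^2+|\delta_5|^2+2|\alpha_6|^2+2|\beta_6|^2\rangle, & k_2&=4\langle\gamma_1\beta_1+\beta_5\delta_5+2\alpha_6\beta_6\rangle,\\
l_3&=2\langle\bar\alpha_5\beta_5+\bar\gamma_5\delta_5\rangle, & k_3&=2\langle2\gamma_2\alpha_2+\alpha_5\delta_5+\beta_5\gamma_5\rangle,\\
l_4&=\langle|\beta_5|^2-|\delta_5|^2-|\alpha_6|^2+|\beta_6|^2\rangle, & k_4&=2\langle2\gamma_4\alpha_4+i\alpha_5\delta_5-i\beta_5\gamma_5\rangle,\\
c_1&\ge2\langle\gamma_1^2+\gamma_2^2\rangle,\qquad c_2\ge2\langle\gamma_4^2\rangle, & k_5&=4\langle\gamma_4\beta_4+\beta_5\delta_5-\alpha_6\beta_6\rangle,\\
c_3&\ge2\langle\gamma_2^2+\gamma_4^2\rangle.
\end{aligned}\tag{5}
$$

The squares also produce the structures $|\mathbf w_-|^2$, $|\mathbf U\times\mathbf V|^2$ and $\bar{\mathbf w}_-\cdot(\mathbf U\times\mathbf V)$, which are absent from Eq. (1). They cancel precisely when

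$$\langle\alpha_7\beta_7\rangle=\langle2|\alpha_4|^2+|\alpha_8|^2\rangle,\qquad \langle\beta_7^2\rangle=\langle2|\beta_4|^2+\beta_8^2+\tfrac53\beta_9^2\rangle,\qquad \langle\bar\alpha_4\beta_4+\alpha_8\beta_8\rangle=0. \tag{6}$$

This proves part (i). Equations (5) and (6) are linear in the Gram matrices of the couplings. Testing a point is thus a semidefinite problem with blocks of size at most $5\times5$.

### 3.2 CP-violating four-$W$ couplings

For the four-$W$ operators the resonance couplings can be eliminated. Put

$$\hat a=a_5-9|\lambda|^2,\qquad \hat b_2=b_2+9\lambda^2,\qquad \hat b_3=b_3-9\lambda^2 .$$

We show that the exact conditions are

$$|\hat b_3|\le\hat a,\qquad |\hat b_2+\hat b_3|+|3\hat b_2-\hat b_3|\le4(a_2+\hat a), \tag{7}$$

$$\big|3\hat b_2+(1-\cosh\chi+i\sqrt3\sinh\chi)\,\hat b_3\big|\le3a_2+(1+2\cosh\chi)\,\hat a\qquad\text{for all real }\chi. \tag{8}$$

They are necessary whatever the other couplings are. They are sufficient for Eqs. (5) and (6) when the other couplings vanish.

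The parameters $\beta_{1,3,4,8,9}$ are unconstrained, because Eq. (6) can be solved for $\beta_7$. The cone they generate is closed, since $a_2+2\hat a>0$ on each generator. It is therefore described by its linear inequalities. By Eq. (5),

$$\mathrm{Re}(\eta\hat b_2+\eta'\hat b_3)\le p(a_2+\hat a)+p'\hat a$$

holds on the cone if and only if

$$p'\ge0,\qquad|\eta|\le p,\qquad|\eta'+\tfrac13\eta|\le\tfrac13p+p',\qquad|\eta'-\eta|\le p+p'.$$

The cases $p=0$ and $p'=0$ give the two inequalities of Eq. (7).

If $p,p'>0$, an extreme inequality must saturate all three modulus conditions. Otherwise we could vary $p'$ in both directions, rescaling two of the three complex numbers at fixed phase and solving for the unsaturated one. Taking $p=\eta=1$, up to a common phase, saturation requires $|\eta'-1|-|\eta'+\frac13|=\frac23$. This hyperbola is

$$3\eta'=1-\cosh\chi+i\sqrt3\sinh\chi,\qquad p'=\tfrac23(\cosh\chi-1),$$

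and it gives Eq. (8).

For real couplings $\eta$ and $\eta'$ may be taken real, so Eq. (7) suffices. It then reduces to the six linear bounds of Ref. [6]. Equation (8) is thus a new restriction, specific to CP violation.

As an example, take $\lambda=0$ and

$$(T_0,T_1,T_3,\tilde T_5)=(-5,\,26,\,44,\,6)$$

in any common unit, with all other coefficients zero. Then $a_2=12$, $\hat a=\hat b_3=48$ and $\hat b_2=16+48i$. Equation (7) holds both with and without $\tilde T_5$, so the CP-even part is allowed.

The point also passes every elastic bound, including those of Ref. [11]. To see this, let $\mathbf s_U=i\bar{\mathbf U}\times\mathbf U$, so that $|\mathbf U|^4=\mathbf s_U^2+|\mathbf U^2|^2$. The Cauchy–Schwarz inequality gives

$$|\mathbf U|^2|\mathbf V|^2+|\mathbf U\cdot\bar{\mathbf V}|^2-|\mathbf U\cdot\mathbf V|^2=|\mathbf U|^2|\mathbf V|^2+\mathbf s_U\cdot\mathbf s_V\ge|\mathbf U^2\mathbf V^2|.$$

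Hence $Q\ge(60-|16+48i|)\,|\mathbf U\cdot\mathbf V|^2\ge0$. Complex superpositions give sums of values of $Q$, so they pass as well.

At $\cosh\chi=2$ with $\chi>0$, however, Eq. (8) would require $288\le276$. The point is excluded.

### 3.3 Boundary points need not be realized

Suppose $a_5=9|\lambda|^2\neq0$, which Eqs. (5) and (6) allow. Write the elastic $W^1_+W^2_+$ amplitude as $s^2f$.

Its forward $s^2$ coefficient is proportional to $\hat a$ and so vanishes. By (C3), its $s$- and $u$-channel absorptive parts then vanish in every partial wave. At small fixed $t$, the function $f$ has only the $W$ pole and decays at infinity, so $f\propto|\lambda|^2t/s$.

This makes the amplitude grow like $s^2$ at fixed $u$, which contradicts (C1) and (C2). Thus $a_5>9|\lambda|^2$ strictly whenever $\lambda\ne0$, and the shift by $\varepsilon Q_0$ in part (ii) cannot be omitted.

## 4 Amplitudes for the allowed couplings

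In this section we prove part (ii). Our building blocks are products of two poles, as used in Refs. [12–14]. To our knowledge, the way we combine them is new. We approximate the required residues by signed sums, average over many mass scales, and remove the remaining negative partial waves at small cost.

### 4.1 Reduction to one helicity amplitude

Let $P$ exchange the two factors of $\mathbb C^4\otimes\mathbb C^4$, and let $|12\rangle=U_1\otimes U_2$. From the invariant decomposition (4), define

$$X=\sum h\otimes h,\qquad X_\pm=\tfrac12(1\pm P)X,$$

so that $\sum|V^\dagger hU|^2=\langle UV|PX|UV\rangle$.

Define $\Omega$ by requiring $\langle UV|\Omega|UV\rangle$ to be the $UV\bar U\bar V$ part of $\sum o^2$. Define $K$ by $\langle UV|K|UV\rangle=9|\lambda|^2|\mathbf U\times\mathbf V|^2$. Both operators act on antisymmetric tensors. The $UV\bar U\bar V$ part of $Q$ involves only symmetric tensors, so

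$$X_-=\Omega+K. \tag{9}$$

This is Eq. (6) in operator form.

For $q>1$ and an integer $L$, both chosen below, let $\Delta(s)=\frac1L\sum_{i=1}^L(1-s/q^i)^{-1}$. Write $e_{12}=e(\xi_1,\xi_2)$, and similarly for $o$ and $\psi$. We take $\mathcal M=\frac12(\mathcal M_s+\mathcal M_t+\mathcal M_u)$, where

$$
\begin{aligned}
\mathcal M_s={}&\Delta(s)\Big\{s^2\sum e_{12}e_{34}+s(t-u)\Big[\sum o_{12}o_{34}-\mathrm{Re}\langle34|\Omega|12\rangle\Big]\\
&\qquad-\sum\big[su\,\mathrm{Re}(\psi_{12}\bar\psi_{34})+st\,\mathrm{Re}(\psi_{12}\psi_{34})\big]\Big\}+s^2\,\mathrm{Re}\langle34|F(s,t,u)|12\rangle .
\end{aligned}\tag{10}
$$

The terms $\mathcal M_t$ and $\mathcal M_u$ follow from $2\leftrightarrow3$ and $2\leftrightarrow4$. The symbol $\mathrm{Re}$ acts only on the state labels.

The terms in braces have the required kinematic zeros. The subtraction of $\Omega$ removes the one component that would not. After multiplication by $\Delta(s)$ they grow at most linearly in every Regge limit.

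The operator $F$ will be a gauge-invariant rational function, Hermitian for real arguments, commuting with $P$, and obeying $PF(s,t,u)=F(s,u,t)$. We require it to decay at fixed $t$, to grow at most linearly at fixed $s$, and to have the expansion

$$F=-K\,\frac{t-u}{s}+X_++\varepsilon(1+P)+\text{terms vanishing at the origin}. \tag{11}$$

Using Eq. (9), the forward $s^2$ coefficient of $\mathcal M$ is then

$$\sum e^2+\sum o^2+\sum|\psi|^2+\langle UV|X_+-\Omega-K|UV\rangle+\varepsilon Q_0=\widehat Q+\varepsilon Q_0 .$$

This fixes the order-$s^2$ amplitude at all angles. Indeed, that amplitude is uniquely $A_ss^2+A_tt^2+A_uu^2$. Its forward coefficient $A_s+A_u$ is symmetric under $1\leftrightarrow3$ and under $2\leftrightarrow4$, so it is determined by its elastic values. Permutations then give $A_s+A_t$ and $A_t+A_u$.

Conditions (C1) and (C2) therefore hold, and only (C3) remains.

**Partial waves.** Call the coefficient of $(1-s/\mu)^{-1}$ the *weight* of the $s$-pole at $\mu$, viewed as a function of $\zeta=-t/s\in[0,1]$. For $u$-poles use $\zeta=-t/u$. We expand weights in the Jacobi polynomials

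$$p_n(\zeta)=\frac{(1-\zeta)^{-b}}{n!}\,\frac{d^n}{d\zeta^n}\big[\zeta^n(1-\zeta)^{n+b}\big],\qquad \int_0^1(1-\zeta)^bp_n^2\,d\zeta=\frac1{2n+b+1}.$$

For $s$-poles we take $b=0$, which gives $p_J=d^J_{00}$. For $u$-poles we take $b=4$, which gives $(1-\zeta)^2p_{J-2}=d^J_{22}$.

For a form $c$ with $J_z=m>0$, the residue

$$\mathrm{Re}(c_{12}\bar c_{34})\,d^J_{mm}+(-1)^{J+m}\,\mathrm{Re}(c_{12}c_{34})\,d^J_{m,-m}$$

is positive semidefinite. It is the square of the coupling with components $c$ and $(-1)^{J+m}\bar c$.

The $\psi$ terms of Eq. (10) have this form with $J=m=1$. A $u$-pole of $F$ with weight $P(h\otimes h)\,p_{J-2}$ produces it, through $\mathcal M_t+\mathcal M_u$, with $m=2$ and $c_{12}=U_2^\dagger hU_1$. The $e$ and $o$ terms are spin-0 and spin-1 squares.

Hence (C3) follows from two requirements.

- **(P1)** Each $s$-weight of $F$ has positive semidefinite coefficients, after subtracting $\Omega(1-2\zeta)/L$ at the poles $q^1,\dots,q^L$.
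- **(P2)** Each $u$-weight of $F$ has coefficients in the cone $\mathcal P=\{\sum P(h\otimes h):h\text{ Hermitian}\}$.

The $t$-poles of $F$ are the crossed images of its $u$-poles.

Note that $P\in\mathcal P$, by taking $h=1$. Also $P=\sum_ah_a\otimes h_a$ for an orthonormal basis of Hermitian matrices. If $Z$ is Hermitian and commutes with $P$, then $PZ=\sum z_{ab}h_a\otimes h_b$ with $z$ real symmetric. It follows that

$$C\pm Z\in\mathcal P\qquad\text{for }C\ge\|z\|. \tag{12}$$

### 4.2 Removing negative partial waves

Let $Y_\rho(\zeta)=\rho/(\rho+\zeta)$ for $\rho>0$. Integrating by parts $n$ times gives its coefficients,

$$Y_{\rho,n}=(2n+b+1)\,\rho\int_0^1\frac{\zeta^n(1-\zeta)^{n+b}}{(\rho+\zeta)^{n+1}}\,d\zeta>0. \tag{13}$$

The coefficients of $Y_\rho(1-\zeta)$ are given by $(-1)^n$ times the same expression, with $(1-\zeta)^b$ replaced by $\zeta^b$. Pairing $\zeta$ with $1-\zeta$ shows that their moduli are at most $Y_{\rho,n}$.

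Put $\Pi(s,t)=[(1-s/\mu)(1-t/\rho\mu)]^{-1}$ and

$$R_{\mu,\rho}=\Pi(s,t)+P\,\Pi(s,u)+(1+P)\big[\Pi(u,t)+\Pi(t,u)\big]. \tag{14}$$

This operator has the symmetries and growth required of $F$, and it equals $3(1+P)$ at the origin. Its weights are as follows.

- At $s=\mu$ the coefficients are $Y_{\rho,n}[1+(-1)^nP]$.
- At $u=\mu$ the coefficients are $Y_{\rho,n}(1+P)$.
- At $u=\rho\mu$ the weight is $Y_{1/\rho}(\zeta)+P[Y_{1/\rho}(\zeta)+Y_{1/\rho}(1-\zeta)]$.

All of these are positive in the sense of (P1) and (P2).

Call a function $E$ *elementary* if it is a finite real combination of $1$, $\zeta$, and functions $Y_\rho(\zeta)$ and $Y_\rho(1-\zeta)$.

**Domination estimate.** There is a universal constant $C_0$ with the following property. For each elementary $E$, with coefficients $E_n$, there are finitely many $\nu_k\ge0$ and $\rho_k>0$ such that

$$|E_n|\le\sum_k\nu_kY_{\rho_k,n}\quad\text{for all }n,\qquad\sum_k\nu_k\le C_0\|E\|_{C^4[0,1]}. \tag{15}$$

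To prove this, first take $\rho_n=(n+2)^{-2}$ and restrict the integral in Eq. (13) to $\frac12\le(n+2)\zeta\le1$. On that interval

$$(1+\rho_n/\zeta)^{-n-1}\ge e^{-2},\qquad(1-\zeta)^{n+b}\ge\tfrac1{16}.$$

Therefore

$$Y_{\rho_n,n}\ge\frac{(2n+1)\ln2}{16e^2(n+2)^2}\ge\frac{\text{const}}{n+1}.$$

Next, the self-adjoint operator $(1-\zeta)^{-b}\partial_\zeta\,\zeta(1-\zeta)^{b+1}\partial_\zeta$ has eigenvalue $-n(n+b+1)$ on $p_n$. Applying it twice and using the Cauchy–Schwarz inequality gives

$$|E_n|\le\text{const}\,(n+1)^{-7/2}\|E\|_{C^4}.$$

The numbers $\nu_n=|E_n|/Y_{\rho_n,n}$ therefore sum to at most a constant times $\|E\|_{C^4}$.

Finally, choose $\rho_*$ smaller than every $\rho$ that occurs in $E$. Equation (13) gives

$$\frac{Y_{\rho,n}}{Y_{\rho_*,n}}\le\frac\rho{\rho_*}\Big(\frac{1+\rho_*}{1+\rho}\Big)^{n+1}\to0 .$$

So the single term $\|E\|_{C^4}Y_{\rho_*}$ dominates $E_n$ for all large $n$, and only finitely many $\nu_n$ are needed. This proves Eq. (15).

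Now suppose that a weight at $\mu$ contains an unwanted term. At an $s$-pole, let this term be $X[E(\zeta)+PE(1-\zeta)]$. At a $u$-pole, let it be $XE$ or $PXE$.

By Eqs. (12) and (15), adding $C\sum_k\nu_kR_{\mu,\rho_k}$ makes that term positive, with $C$ depending only on $X$. The addition spoils no other pole. It changes $F$ at the origin by a positive multiple of $1+P$, which we call the *cost*. The cost is at most $C_X\|E\|_{C^4}$, where $C_X$ is independent of $\mu$.

### 4.3 Approximating the residues

Consider the function

$$G(s,t,u)=\sum_k\frac{B_k}{(1-s)(1-t/\rho_k)}+\sum_k\frac{B'_k}{(1-t)(1-u/\rho_k)},$$

with finitely many real coefficients of either sign. Put $\varphi_1=\sum B_kY_{\rho_k}$ and $\varphi_2=\sum B'_kY_{\rho_k}$.

We add up the weights of all poles in each channel, using $\zeta=-u/t$ for the $t$-poles. The sums are

$$
\begin{aligned}
G_s(\zeta)&=\varphi_1(\zeta),\\
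G_t(\zeta)&=\varphi_1(0)-\varphi_1\big(\tfrac1{1-\zeta}\big)+\varphi_2(\zeta),\\
G_u(\zeta)&=\varphi_2(0)-\varphi_2\big(\tfrac1\zeta\big).
\end{aligned}\tag{16}
$$

Choose a smooth function $\Phi_1$ on $[0,\infty)$ that equals $1-\zeta$ on $[0,1]$ and vanishes for $\zeta\ge2$. Let $\Phi_2(\zeta)=\Phi_1(1/(1-\zeta))$ for $\zeta\le\frac12$, and $\Phi_2=0$ beyond. Replacing $\varphi_i$ by $\Phi_i$ in Eq. (16) gives exactly

$$G_s=1-\zeta,\qquad G_t=1,\qquad G_u=0,\qquad G(0,0,0)=\Phi_1(0)+\Phi_2(0)=1. \tag{17}$$

We now show that $\Phi_1$ and $\Phi_2$ can be approximated by such sums. In the variable $\omega=1/(1+\zeta)\in[0,1]$, both are smooth and vanish at $\omega=0$. By the Weierstrass theorem, they are $C^4$ limits of polynomials in $\omega$ without constant term.

Since $Y_1=\omega$ and $\partial Y_\rho/\partial\ln\rho=Y_\rho(1-Y_\rho)$, these polynomials are spanned by $Y_\rho$ and its $\ln\rho$ derivatives at $\rho=1$. The function $Y_\rho=\rho\omega/[1+(\rho-1)\omega]$ is jointly smooth in $\rho$ and $\omega$. Each derivative is therefore a $C^4$ limit of finite differences with step $\ln q$, as $q\to1$.

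The three arguments $\zeta$, $1/(1-\zeta)$ and $1/\zeta$ in Eq. (16) all give smooth values of $\omega$ on $0\le\zeta\le1$. Thus, for any $\kappa>0$, we can choose $q>1$ and $G$ so that:

- every $\rho_k$ is an integer power of $q$;
- the errors $G_s-(1-\zeta)$, $G_t-1$ and $G_u$ are elementary, with $C^4$ norm below $\kappa$;
- $G(0,0,0)=1$ exactly, after a small rescaling.

### 4.4 Averaging over mass scales

Define

$$F_1=X\big[G(s,t,u)+PG(s,u,t)\big]-\frac{X_+}{1-s}-K\,\frac{t-u}{s(1-s)}. \tag{18}$$

This has the required symmetries and growth, and it satisfies Eq. (11) with $\varepsilon=0$.

Its only massive $s$-pole is at $s=1$. Up to the errors of Sec. 4.3, the weight there is

$$X\big[(1-\zeta)+P\zeta\big]-X_+-K(1-2\zeta)=(X_--K)(1-2\zeta)=\Omega(1-2\zeta),$$

where the last step is Eq. (9). This is the term that (P1) subtracts.

Its $u$-weights add up to $XG_u+PXG_t$, which equals $PX\in\mathcal P$ up to the errors. These weights sit at different masses $q^k$, with $|k|\le k_0$ for some $k_0$, and they are not positive individually. Averaging over scales brings them together:

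$$\bar F=\frac1L\sum_{i=1}^LF_1\big(s/q^i,\;t/q^i,\;u/q^i\big).$$

The low-energy terms and the growth are unchanged. The poles of $\bar F$ are of three kinds.

1. The $L$ poles in $s$ each have weight $\Omega(1-2\zeta)/L$, plus an error built from an elementary function of norm below $\kappa/L$.
2. The $u$-poles at $q^i$ with $k_0<i\le L-k_0$ receive all the weights of $F_1$. Each has weight $PX/L$, plus two errors of norm below $\kappa/L$.
3. At most $4k_0$ further $u$-poles receive partial sums of those weights. These sums come from a finite list of elementary functions that does not depend on $L$, each multiplied by $1/L$.

By Sec. 4.2, the errors in the first two kinds are repaired at total cost at most $3C_X\kappa$. The entire weights of the third kind are repaired at cost at most $C_G/L$, where $C_G$ depends on $G$ and $X$ but not on $L$.

Given $\varepsilon$, we first choose $\kappa$, which fixes $G$ and $q$, and then choose $L$ so that $3C_X\kappa+C_G/L<\varepsilon$. One more positive multiple of $R_{1,1}$ brings the cost to exactly $\varepsilon$.

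The resulting $F$ is a finite sum of rational functions and satisfies Eq. (11), (P1) and (P2). Equation (10) is then an admissible amplitude, which proves part (ii). ∎

## 5 Conclusions

We have determined the closure of the set of aQGCs compatible with crossing symmetry, analyticity, Regge behavior and positive partial waves.

- Equations (2), (5) and (6) give the exact region for all 34 dimension-8 couplings and both $W^3$ couplings. They extend the resonance interpretation of Ref. [1] to the full basis, and the cone of Refs. [9,10] to CP violation.

- In the four-$W$ sector the region is given in closed form by Eqs. (7) and (8). The second condition excludes points that satisfy every elastic bound and whose CP-even part is allowed.

- Every interior point is realized by a rational amplitude. Non-forward dispersion relations and full crossing symmetry can therefore remove only boundary points. Some boundary points are in fact removed.

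- The forward sum rule can always be saturated, up to an arbitrarily small remainder, by states of spin 0, 1 and 2.

- Sufficiency is proved for bosonic four-point amplitudes, at tree level in the light fields and with unitarity in its linear form (C3). The amplitudes contain infinitely many spins at a given mass, and may need a large mass hierarchy near the boundary. We do not claim that they come from a quantum field theory.

- Stronger bounds require further input, such as restrictions on the spectrum, higher-point amplitudes, or the upper bounds from full unitarity [15].
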